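# A Morse-theoretic proof of the Taylor–Tomova bound on tunnel number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taylor and Tomova proved that a composite genus 2 spatial graph has tunnel number at least $(m-1)/2+k$, where $m$ and $k$ count its non-exceptional graph and knot factors. We give a short proof that uses only elementary Morse theory. We cut a Morse function along a summing sphere and extend it over the two capping balls. A signed count of critical points is preserved exactly, because the Reeb graph of a function on a sphere is a tree.

## 1. Introduction

### Definitions

A *pair* $(M,T)$ consists of a closed connected orientable 3-manifold $M$ and a nonempty connected graph $T\subset M$ that is either a knot or has all vertices of degree at least 3. The graph has *genus 2* if $\chi(T)=-1$. It is then a $\theta$-curve, a handcuff graph or a 2-bouquet. The *tunnel number* $t(M,T)$ is the least number of arcs that must be attached to $T$ to make its exterior a handlebody. As in [TT3], it is defined for closed $M$.

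Surfaces are transverse to $T$, and their intersections with $T$ are *punctures*. A *cone* is a ball which, together with its part of the graph, is homeomorphic to the cone on a sphere with $d$ punctures. For $d=0$ this means a ball missing $T$, and for $d=2$ it is a ball with an unknotted arc.

Cutting $(M,T)$ along a separating sphere with two or three punctures and capping both sides with cones gives two pairs. We call $(M,T)$ their *sum*. This is the connected sum or the trivalent vertex sum, respectively. A pair is:

- *trivial* if $M=S^3$ and $T$ lies on a sphere;
- *irreducible* if it has no once-punctured sphere and every unpunctured sphere bounds a ball missing $T$;
- *prime* if it is irreducible and nontrivial, and every separating sphere with two or three punctures bounds a cone;
- a *$(1,0)$-curve* if $M\ne S^3,S^1\times S^2$ and $T$ is the core of one solid torus of a genus one Heegaard splitting;
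- a *Hopf graph* if a Heegaard torus meets $T$ once and each of its solid tori meets $T$ in a core together with a radial arc.

In [TT3], primeness is phrased by requiring these spheres to be inessential in the exterior of $T$. This is the same condition. A compression would produce a once-punctured sphere, and a boundary-parallel sphere with two or three punctures bounds a regular neighbourhood of an arc or a tripod in $T$, which is a cone.

**Theorem.** *Let $(M,T)$ be an irreducible pair such that every sphere in $M$ separates. Write it as an iterated sum of prime or trivial factors. Let $m$ be the number of factors that are genus 2 graphs other than trivial $\theta$-curves and Hopf graphs. Let $k$ be the number that are nontrivial knots other than $(1,0)$-curves. Then*
$$2\,t(M,T)-\chi(T)\ \ge\ m+2k .$$
*In particular, if $T$ has genus 2, then*
$$t(M,T)\ \ge\ \frac{m-1}{2}+k .$$

A prime factorization in the sense of [TT3] is such an iterated sum, with no unknot factors. So the second inequality is the main theorem of [TT3] at full strength.

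### Previous work

Norwood [N] proved that tunnel number one knots in $S^3$ are prime. Scharlemann and Schultens [SS] proved that a sum of $n$ nontrivial knots in $S^3$ has tunnel number at least $n$. They used untelescoping and strongly irreducible Heegaard splittings. Their result is also a special case of the theorem above. Eudave-Muñoz and Ozawa [EO] characterized composite genus 2 handlebody-knots of tunnel number one.

The genus 2 inequality is due to Taylor and Tomova [TT3], who also showed that it is sharp. Theirs is the only earlier proof I know. It has three stages:

1. A theory of thin position for graphs, in which summing spheres appear as thin levels [TT1].
2. An additivity theorem for an invariant called net extent [TT2].
3. A classification of locally thin surfaces of small net extent [TT3].

### What is new

The contribution here is the proof. It needs no thin position, strong irreducibility, sweepout argument, Haken lemma or uniqueness of prime factorizations. It uses no result from the papers cited. The main new step is Lemma 2, which cuts a Morse function along a summing sphere without first simplifying either of them.

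The plan of comparing tunnel number with a quantity that adds over the factors is Taylor and Tomova's. Our weight is a handle-counting analogue of their quantity $2\operatorname{netext}+\chi(T)$, and the kinds of handle we allow appear in [TT2]. Replacing one side of a surface by a simpler manifold with matching level surfaces is in the spirit of Schirmer's construction for tori [S].

## 2. Adapted functions and their weight

All Morse functions have distinct critical values. On a 3-manifold, we call critical points of index 0 or 3 *centers*, and those of index 1 or 2 *saddles*.

A Morse function $f\colon M\to\mathbb R$ is *adapted* to $T$ if:

- away from the critical points, $T$ has no vertices and is transverse to the level sets;
- at a center on $T$, the graph is a union of rays in Morse coordinates;
- at a saddle on $T$, the graph is the descending axis (index 1) or the ascending axis (index 2).

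We pass freely between Morse functions and handle decompositions. In terms of handles, the conditions say the following. The 0- and 3-handles are cones. Each 1-handle misses $T$ or meets it in its core. Each 2-handle misses $T$ or meets it in its cocore. In the product regions between handles, $T$ is vertical.

A critical point, or its handle, is *free* if it misses $T$. The *weight* of $f$ is
$$\mu(f)=\#\{\text{free saddles}\}-\#\{\text{free centers}\}.$$
These notions are unchanged when $f$ is replaced by $-f$.

**Lemma 1.** *Every pair has an adapted function of weight $2\,t(M,T)-\chi(T)$.*

*Proof.* Let $\Gamma$ be the union of $T$ and a system of $t=t(M,T)$ tunnels. Add a vertex if $\Gamma$ has none. Build a neighbourhood of $\Gamma$ from a 0-handle at each vertex and a 1-handle along each edge. Only the $t$ handles along the tunnels are free. The complement is a handlebody of genus $t+1-\chi(T)$. It supplies that many free 2-handles and one free 3-handle. The weight is $t+(t+1-\chi(T))-1$. ∎

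We will use the *Reeb graph* of a Morse function, obtained by collapsing each component of each level set to a point. Its vertices are the critical points, and each edge is a family of parallel components of regular level sets.

## 3. Cutting along a sphere

**Lemma 2.** *Let $(M,T)$ be a sum of $(M_1,T_1)$ and $(M_2,T_2)$, and let $f$ be adapted to $T$. Then there are adapted functions $f_i$ on $(M_i,T_i)$ with*
$$\mu(f_1)+\mu(f_2)=\mu(f).$$

*Proof.* Let $Q$ be the summing sphere, with $p\in\{2,3\}$ punctures, and let $N_1,N_2$ be its sides. Isotope $Q$, keeping it transverse to $T$, so that:

- $Q$ misses the critical points of $f$;
- $g=f|_Q$ is Morse, with critical values different from those of $f$;
- each puncture is a local minimum of $g$.

For the last condition, choose coordinates near a puncture in which $f$ is the height and $T$ is vertical, and make $Q$ a small paraboloid there. The other conditions hold by general position.

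Every circle in $Q$ separates, so the Reeb graph $R$ of $g$ is a tree. If it has $\ell$ leaves, then it has $\ell-2$ other vertices, all trivalent. The punctures are $p$ of the leaves.

**The cap.** Cut $Q$ along one level circle for each edge of $R$. Each piece contains one critical point of $g$. With $g$ as height, the piece is a standard bowl, a standard pair of trousers standing on its two legs, or one of these upside down.

Fill in each piece to make a solid bowl or solid trousers, with horizontal discs spanning its boundary circles. Glue these solids along the discs. Since $R$ is a tree, the result is a ball $B$ with boundary $Q$. The height is a function $h$ on $B$ that extends $g$ and has no critical points. At the bottom of an upright bowl and at the crotch of upright trousers, $h$ increases into $B$. At the corresponding points of upside-down pieces, it decreases into $B$.

Let $\tau$ be the subtree of $R$ spanned by the punctures. It is an arc if $p=2$ and a tripod if $p=3$. Draw it in $B$ along the axes of the bowls and the Y-shaped spines of the trousers.

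The pair $(B,\tau)$ is a cone. To see this, start with one piece meeting $\tau$, choosing the piece with the branch point if $p=3$. This piece is a cone. Now attach the other pieces one at a time. Each is an empty ball attached along an unpunctured disc, or a ball with an unknotted arc attached along a once-punctured disc. Neither operation changes the homeomorphism type. Therefore
$$(M_i,T_i)=(N_i,T\cap N_i)\cup_Q(B,\tau),\qquad i=1,2.$$

**The functions.** Define $f_i$ to be $f$ on $N_i$ and $h$ on $B$, smoothed in the direction normal to $Q$. No critical point arises where $dg\ne0$, since the derivative along $Q$ is nonzero there.

Let $q$ be a critical point of $g$. Suppose that its piece is upright; the other case is symmetric. At $q$, the function $f$ increases into exactly one of $N_1,N_2$, and $h$ increases into $B$. In a suitable normal coordinate $s$, with $B=\{s\ge0\}$, the two glued functions near $q$ are therefore
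$$g+|s|\qquad\text{and}\qquad g+s.$$
We round the first to $g+s^2$. Thus **$q$ becomes a critical point of exactly one of $f_1,f_2$**. It has index 0 for a bowl and index 1 for trousers. Call that side the *critical side* of $q$, and the other the *regular side*.

It remains to make the functions adapted where $\tau$ turns around or branches. Place each such point of $\tau$ just above the corresponding crotch $q$. In a thin slab between regular levels around $q$, use the handles in the following table. The last column is their total weight on the two sides.

| Piece containing $q$ | Critical side | Regular side | Weight |
|---|---|---|---|
| Bowl missing $\tau$ | free 0-handle | none | $-1$ |
| Bowl at a puncture | 0-handle on the graph | none | $0$ |
| Trousers in which $\tau$ is empty or runs from a leg to the waist | free 1-handle | none | $+1$ |
| Trousers in which $\tau$ is an arch joining the legs | 1-handle along the arch | 1-handle along the arch, then a free 2-handle | $+1$ |
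| Trousers in which $\tau$ branches | 0-handle at the vertex, then 1-handles along the two lower edges | 2-handle with cocore on the upper edge, then a 3-handle at the vertex | $0$ |

The first three rows describe the functions already constructed. For the last two rows, choose coordinates at $q$ in which, up to a constant, the functions are
$$x^2-y^2+s^2\ \ \text{(critical side)},\qquad x^2-y^2+s\ \ \text{(regular side)}.$$
The arch is the line $\{x=0,\ s=\varepsilon\}$. In the last row, a third edge runs from its top up the $s$-axis.

- *Critical side.* The arch is parallel to the descending axis, so we may take it as the core of the existing 1-handle. If it carries a vertex, subdivide that handle into a 0-handle and two 1-handles.
- *Regular side, fourth row.* The slab is a product. The arch and an arc in the bottom of the slab bound a disc in the plane $x=0$. Neighbourhoods of the arch and of this disc form a cancelling 1-handle and 2-handle, and the 2-handle is free.
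- *Regular side, fifth row.* Read the product slab from the top down. Put a 0-handle at the vertex and join it to the top by a 1-handle along the upper edge. These handles cancel in $M_i$. Read from the bottom up, they are the handles in the table.

In every case the rest of the slab is a product in which the graph is vertical. So the resulting functions $f_1,f_2$ are adapted.

**The count.** Each critical point of $f$ survives in exactly one $f_i$. The first row of the table occurs $\ell-p$ times. Of the $\ell-2$ trousers, exactly $p-2$ contain a branch point of $\tau$, so the third and fourth rows together also occur $\ell-p$ times. The new contributions cancel. ∎

## 4. Functions of weight zero

**Lemma 3.** *Let $f_0$ be an adapted function on an irreducible pair $(M,T)$.*

1. *We have $\mu(f_0)\ge0$. If $T$ is a knot, then $\mu(f_0)$ is even.*
2. *If $T$ is a 2-bouquet, then $\mu(f_0)\ge1$.*
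3. *Suppose that $(M,T)$ is prime, every sphere in $M$ separates, and $T$ is a knot or has genus 2. If $\mu(f_0)=0$, then $(M,T)$ is a $(1,0)$-curve or a Hopf graph.*

*Proof.* The total number of critical points is even, since $\chi(M)=0$. If $T$ is a knot, the critical points on $T$ are exactly the local extrema of $f_0|_T$, so their number is also even. This proves the parity statement.

Among adapted functions of weight at most $\mu(f_0)$, choose $f$ with the fewest critical points. By a *level* we mean a component of a regular level set of $f$.

At a saddle, one level is compressed along a disc to give one or two levels on the other side. Call the former *large* and the latter *small*. The disc is unpunctured if the saddle is free, and once-punctured otherwise.

**Step 1. Every unpunctured sphere level bounds a ball whose only critical point is a free center.**

By irreducibility, the level bounds a ball $B$ missing $T$. Cap $B$ with a ball containing one center, to get a Morse function on $S^3$. Let $c_j$ be its number of critical points of index $j$. Connectedness gives $c_1\ge c_0-1$ and $c_2\ge c_3-1$. Hence the critical points in $B$ have total weight at least $-1$.

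Replacing $f$ on $B$ by a function with a single center therefore does not increase the weight. By minimality, $B$ has only one critical point, which must be a center.

**Step 2. The weight is nonnegative.**

Take a free center. Its edge in the Reeb graph consists of unpunctured spheres. Call the other end $q$ of this edge its *partner*.

The point $q$ is not a center, since then this edge would be the whole Reeb graph and $T$ would be empty. Nor is it a saddle on $T$. At such a saddle the small levels are punctured, and an unpunctured large sphere would compress to two once-punctured spheres. So $q$ is a free saddle.

Suppose that the large level at $q$ is an unpunctured sphere, or that two small levels are. Then $q$ has three edges, all consisting of unpunctured spheres. By Step 1 they all end at free centers, and again $T$ would be empty. Thus exactly one level at $q$ is an unpunctured sphere, and it is small.

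In particular, distinct free centers have distinct partners. So $\mu(f_0)\ge\mu(f)\ge0$, which proves (1).

From now on assume that $\mu(f_0)=0$ and that $T$ is a knot or has genus 2. Then $\mu(f)=0$, so **every free saddle is a partner**.

**Step 3. Every level is a sphere with at most three punctures or a torus with at most one.**

For a level $F$, put $w(F)=|F\cap T|-\chi(F)$, except that $w(F)=0$ for an unpunctured sphere. There are no once-punctured spheres, so $w\ge0$. Let $W(a)$ be the sum of $w$ over the levels at height $a$. We check how $W$ changes at each critical point.

- At a free center, it is unchanged.
- At a free saddle, compression raises $\chi$ by 2. It also produces exactly one unpunctured sphere, which counts as $0$ instead of $-2$. So $W$ is unchanged.
- At a saddle on $T$, compression raises both $\chi$ and the number of punctures by 2. By Steps 1 and 2, no unpunctured sphere is involved. So $W$ is unchanged.
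- At a center where $T$ has degree $d\ge2$, it changes by $\pm(d-2)$.

Thus $W$ starts and ends at 0 and changes only at vertices of $T$. For a 2-bouquet it would change exactly once, which is impossible. This proves (2). Otherwise $T$ has no vertices or two trivalent vertices, so $W\le1$ throughout. The claim follows.

Now assume the hypotheses of (3).

**Step 4. Every sphere level bounds a cone whose only critical point is a center.**

By Steps 1 and 3, we need only consider a sphere with two or three punctures. It bounds a cone by primeness. Each free center lies on the same side of the sphere as its partner, so the critical points in the cone have total weight 0.

A radial function on the cone has a single center, lying on $T$, and so also has weight 0. Minimality gives the claim, as in Step 1.

**Step 5. The Reeb graph is a path.**

Suppose that a saddle $q$ has two small levels. If $q$ is free, one of them is an unpunctured sphere. If $q$ lies on $T$, both are punctured. Since $W\le1$, one of them has $w=0$, and so is a twice-punctured sphere.

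In either case this sphere bounds a cone containing a single center. The handle at $q$ joins this cone to a collar of the other small level. It attaches either an empty ball by a free handle, or a ball with an unknotted arc by a handle along that arc. The union is a product in which $T$ is vertical.

We may therefore cancel $q$ against the center. Both are free or both lie on $T$, so the weight is unchanged. This contradicts minimality. Hence every saddle has just one small level, and the Reeb graph is a path.

**Conclusion.** The levels on the end edges of the path are spheres. By Steps 3 and 4, the levels on all other edges are tori. Each saddle is a nonseparating compression and changes the genus by exactly one. So the path has one edge or three.

If it has one edge, then $(M,T)$ is the union of two cones on two or three points. It is then trivial, contrary to primeness.

So it has three edges. A level $H$ on the middle edge is a torus with at most one puncture, and each side of $H$ is a cone with one 1-handle attached. There are three possibilities for a side:

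- an empty ball with a free handle, giving a solid torus that misses $T$;
- a cone on two points with a handle on $T$, giving a solid torus with its core;
- a cone on three points with a handle on $T$, giving a solid torus with its core and a radial arc.

If $H$ is once-punctured, then $(M,T)$ is a Hopf graph. If $H$ is unpunctured, then $T$, being connected and nonempty, is the core of one side. In that case $M\ne S^1\times S^2$ because spheres separate, and $M\ne S^3$ because the pair is nontrivial. So $(M,T)$ is a $(1,0)$-curve. ∎

## 5. Proof of the theorem

Let $(M_1,T_1),\dots,(M_n,T_n)$ be the factors. A sphere in a factor can be moved off the capping cones without changing its number of punctures, and it then lies in $(M,T)$. So every sphere in a factor separates, and none is once-punctured.

In particular, no factor is a trivial handcuff graph. Also, every factor is irreducible. This holds by definition for the prime factors, and it holds for the trivial factors because their exteriors are handlebodies.

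By Lemma 1 and repeated use of Lemma 2, there are adapted functions $f_i$ on the factors with
$$2\,t(M,T)-\chi(T)=\sum_{i=1}^n\mu(f_i).$$

By Lemma 3(1), every term is nonnegative. Each of the $m$ counted genus 2 factors is either a trivial 2-bouquet or a prime pair other than a Hopf graph. It contributes at least 1, by Lemma 3(2) or 3(3). Each of the $k$ counted knots is prime and is not a $(1,0)$-curve. Its contribution is positive by Lemma 3(3) and even by Lemma 3(1), so it is at least 2. Therefore
$$2\,t(M,T)-\chi(T)\ge m+2k. \qquad ∎$$
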